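\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Osc}{\mathrm{Osc}}

\newcommand{\dem}{\noindent {\bf Proof. }}
\newcommand{\fin}{\hspace*{\fill} $\square$ \vskip0.2cm}

\begin{document}

\title[Algebraic Calder\'on-Zygmund extrapolation]
{A short proof of algebraic \\ Calder\'on-Zygmund extrapolation}
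\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Junge, Mei, Parcet and Xia proved that algebraic Calder\'on-Zygmund operators on a semifinite von Neumann algebra with a Markov metric send $L_\infty$ to BMO. They deduced $L_p$ bounds from the interpolation theory of semigroup BMO spaces. We give a short, self-contained proof of both assertions. The endpoint estimate is the triangle inequality applied to one identity. The $L_p$ bounds come from a cubic trace inequality, obtained by differentiating along the semigroup. The argument uses no Hilbert modules, Markov dilations, martingales or interpolation spaces, and it removes the regularity assumption on the semigroup.
\end{abstract}

\maketitle

\addtolength{\parskip}{+1ex}

\section*{\bf Introduction}

A classical way to bound a singular integral on $L_p$ is to show that it sends $L_\infty$ to BMO, and then to combine this with its $L_2$ bound through a distributional inequality \cite{FS}. Both steps rely on balls and stopping times, which a general von Neumann algebra does not have. Junge, Mei, Parcet and Xia \cite{JMPX} replaced the balls by a \emph{Markov metric}, a family of averaging maps which dominates a given Markov semigroup. Their main result is an extrapolation theorem in that setting, and its proof has two parts.

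\noindent \textbf{A) The endpoint.} The metric BMO norm is split into a variance and a difference of means. The variance is estimated with a projection on a Hilbert module, and the difference of means by two further decompositions.

\noindent \textbf{B) Interpolation.} The $L_p$ bounds are deduced, for \emph{regular} semigroups, from the interpolation theorem of Junge and Mei \cite{JM}. This is by far the deeper part. It passes through a Markov dilation of the semigroup and the interpolation theory of noncommutative martingale BMO \cite{Mu}. The same theorem remains the route to $L_p$ in recent work such as \cite{Me}, which gives direct endpoint proofs for one-dimensional multipliers.

In this paper we reduce A) to one identity and replace B) by an elementary argument.

\begin{center}
\emph{Main results}
\end{center}

The following statement contains the general form of \cite[Theorem A2]{JMPX}, namely Theorem 2.1 and Corollary 2.2 there. All terms are defined in Sections \ref{S1} and \ref{S2}. We write $T^\dag f = T(f^*)^*$, and $J_p$ is the projection of $L_p(\M)$ which removes the fixed points of the semigroup.

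\begin{TheoA}
Let $\cS$ be a Markov semigroup on a semifinite von Neumann algebra $(\M,\tau)$, and let $\Q$ be a Markov metric for $\cS$ satisfying the algebraic and analytic conditions of Section \ref{S2}.
\begin{itemize}
\item[\emph{i)}] Every algebraic column \emph{CZO} is bounded from $\A_\M$ to $\BMO_\Q^c$.
\item[\emph{ii)}] If $T$ is $L_2$-bounded and both $T$ and $T^\dag$ are algebraic column \emph{CZOs}, then $J_pT: L_p(\M) \to L_p^\circ(\M)$ is bounded for $2<p<\infty$. If the $L_2$-adjoint $T^*$ satisfies these assumptions, then $TJ_p$ is bounded on $L_p(\M)$ for $1<p<2$.
\end{itemize}
\end{TheoA}

For i), Stinespring's theorem writes the whole expression in the BMO norm as $X^*X$ for a single operator $X$. This operator is a sum of six terms, each controlled directly by the hypotheses. The cut-offs are those of \cite{JMPX}, where they are built into the assumptions and go back to Tolsa \cite{To}. Assertion ii) follows from i) and the next result, which holds for every Markov semigroup.

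\begin{TheoB}
Let $\cS$ be a Markov semigroup on $(\M,\tau)$ and let $\A \subset \M \cap L_2(\M)$ be a weak-$*$ dense $*$-subalgebra of $\M$. Suppose that a linear map $T: \A \to \M \cap L_2(\M)$ satisfies
$$\|Tf\|_2 \le \|f\|_2 \quad \mbox{and} \quad \|Tf\|_{\BMO_\cS} \le \|f\|_\infty.$$
Then $T$ extends to $L_2(\M)$ and there is an absolute constant $C$ such that
$$\|J_2Tf\|_p \le C p \Big( \frac{p}{p-2} \Big)^{\frac1p} \|f\|_p \quad \mbox{for} \quad 2<p<\infty, \ f \in L_2(\M) \cap L_p(\M).$$
\end{TheoB}

\noindent The proof has three steps.
\begin{itemize}
\item[1.] One monotone quantity along the semigroup gives $\tau(h^3) \lesssim \|h\|_{\BMO_\cS} \tau(h^2)$ for $h \ge 0$, up to a term coming from the fixed points.
\item[2.] Applied to a smooth version of a spectral projection of $g$, this is a John-Nirenberg inequality for $g$.
\item[3.] Truncating $f$ turns it into a good-$\lambda$ inequality for $Tf$, which we integrate.
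\end{itemize}

\begin{center}
\emph{Related work}
\end{center}

The closest predecessor of Theorem B is \cite[Section 5]{JM}. The representation of the variance as a corner of a $*$-homomorphism, and its evolution along the semigroup, also appear in \cite{JM}. Monotonicity along the flow was used for semigroup BMO on $\R^n$ by Slavin and Zatitskii \cite{SZ}, and integration along the flow gives noncommutative Poincar\'e inequalities in \cite{GJXZ}. Step 2 adapts Maz'ya's truncation method, see \cite{BCLS}, by means of a classical commutator estimate \cite[Section 3.2]{BR}. Step 3 is the method of Burkholder and Gundy \cite{BG}. For noncommutative martingales, John-Nirenberg and good-$\lambda$ inequalities were obtained in \cite{HM,HMW,JOW,JMu}. None of these results is used below. To our knowledge, the cubic inequality and its use in place of a stopping time are new.

\section{\bf Markov metrics and BMO} \label{S1}

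We begin with the two BMO norms of \cite{JMPX} and the two facts about them that we need. Throughout, $\M$ is a von Neumann algebra on a Hilbert space $H$ with a normal semifinite faithful trace $\tau$. We write $|x|^2 = x^*x$, and cpu means completely positive and unital.

\subsection{Variances}

Let $P: \NN \to \M$ be a cpu map on a von Neumann algebra $\NN$. For $\xi \in \NN$ and $c \in \M$, put
$$\Var_P(\xi) = P|\xi|^2 - |P\xi|^2 \quad \mbox{and} \quad \Osc_P(\xi,c) = \Var_P(\xi) + |P\xi - c|^2.$$
Stinespring's theorem \cite{St} provides a unital $*$-representation $\theta$ of $\NN$ on a Hilbert space $H'$ and an isometry $v: H \to H'$ with $P\xi = v^*\theta(\xi)v$. Expanding the squares gives
\begin{equation} \label{Stine}
|\theta(\xi)v|^2 = P|\xi|^2 \quad \mbox{and} \quad |\theta(\xi)v - vc|^2 = \Osc_P(\xi,c).
\end{equation}
For $c = P\xi$ this reads $\Var_P(\xi) = |(\1 - vv^*)\theta(\xi)v|^2$. Hence $|P\xi|^2 \le P|\xi|^2$, which is the Kadison-Schwarz inequality, and $\xi \mapsto \|\Var_P(\xi)\|_\infty^{1/2}$ is a seminorm.

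\subsection{Semigroup BMO}

A \emph{Markov semigroup} $\cS = (S_t)_{t \ge 0}$ is a weak-$*$ continuous semigroup of normal cpu maps on $\M$ which are self-adjoint with respect to $\tau$. We use the following standard facts, see \cite[Section 1]{JM} and \cite{JX}. Each $S_t$ preserves $\tau$ and is contractive on every $L_p(\M)$. On $L_2(\M)$ we have $S_t = e^{-tD}$ with $D$ positive and self-adjoint. For $1<p<\infty$, the formula $J_pf = f - \lim_{t \to \infty} S_tf$ defines a bounded projection onto
$$L_p^\circ(\M) = \big\{ f \in L_p(\M) : \|S_tf\|_p \to 0 \mbox{ as } t \to \infty \big\}.$$
These projections agree on intersections, and $J = J_2$ is orthogonal. For $g \in \M$ set
$$\|g\|_{\BMO_\cS^c} = \sup_{t>0} \|\Var_{S_t}(g)\|_\infty^{\frac12}, \qquad \|g\|_{\BMO_\cS} = \max \big\{ \|g\|_{\BMO_\cS^c}, \|g^*\|_{\BMO_\cS^c} \big\}.$$
If $g \in \M \cap L_2(\M)$, then $b = g - Jg$ lies in $\M \cap L_2(\M)$ and is fixed by $\cS$. So $\Var_{S_t}(b) = S_t|b|^2 - |b|^2$ is positive with zero trace, and it vanishes. The same holds for $b^*$, and therefore
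\begin{equation} \label{Fixed}
\|Jg\|_{\BMO_\cS} = \|g\|_{\BMO_\cS}.
\end{equation}

\begin{lemma} \label{Lip}
Let $\phi: \R \to \R$ satisfy $\phi'(r) = \int_\R e^{isr} m(s) \, ds$ with $m \in L_1(\R)$. Then $\|\phi(g)\|_{\BMO_\cS} \le \|m\|_1 \|g\|_{\BMO_\cS}$ for every self-adjoint $g \in \M$.
\end{lemma}

\dem Take $(\theta,v)$ for $P = S_t$, and put $Q = vv^*$ and $G = \theta(g)$. Since $G$ is self-adjoint,
$$\|\Var_{S_t}(g)\|_\infty^{\frac12} = \|(\1-Q)GQ\| = \|[Q,G]\|.$$
The same formula holds for $\phi(g)$, with $\phi(G)$ in place of $G$. Now
$$[Q,e^{isG}] = i\int_0^s e^{i(s-r)G}[Q,G]e^{irG} \, dr \quad \mbox{and} \quad \phi(G) = \phi(0) + \int_\R \frac{e^{isG}-\1}{is} \, m(s) \, ds.$$
Thus $\|[Q,\phi(G)]\| \le \|m\|_1 \|[Q,G]\|$. \fin

\subsection{Metric BMO}

For $P: \M \to \M$ cpu, let $\langle a \otimes b, a' \otimes b' \rangle_P = b^*P(a^*a')b'$. A \emph{Markov metric} $\Q$ for $\cS$ consists of cpu maps $R_{j,t}$ on $\M$ and elements $\sigma_{j,t}, \gamma_{j,t} \in \M$ with $\gamma_{j,t} \ge \1$, indexed by $j \ge 1$ and $t>0$, such that for all $\xi \in \M \otimes \M$
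$$\langle \xi,\xi \rangle_{S_t} \le \sum_{j \ge 1} \sigma_{j,t}^* \langle \xi,\xi \rangle_{R_{j,t}} \sigma_{j,t} \quad \mbox{and} \quad \mathrm{k}_\Q^2 = \sup_{t>0} \Big\| \sum_{j \ge 1} \sigma_{j,t}^* \gamma_{j,t}^2 \sigma_{j,t} \Big\|_\infty < \infty.$$
With the infimum taken over cpu maps $M_t: \M \to \M$, its column BMO norm is
$$\|g\|_{\BMO_\Q^c} = \sup_{t>0} \, \inf_{M_t} \, \sup_{j \ge 1} \big\| \gamma_{j,t}^{-1} \, \Osc_{R_{j,t}}(g,M_tg) \, \gamma_{j,t}^{-1} \big\|_\infty^{\frac12}.$$
The next lemma is the inequality of \cite[Theorem A1]{JMPX}, with constant $1$.

\begin{lemma} \label{Embed}
We have $\|g\|_{\BMO_\cS^c} \le \mathrm{k}_\Q \|g\|_{\BMO_\Q^c}$ for all $g \in \M$.
\end{lemma}

\dem Given $\beta > \|g\|_{\BMO_\Q^c}$ and $t>0$, there is $c \in \M$ with $\Osc_{R_{j,t}}(g,c) \le \beta^2\gamma_{j,t}^2$ for all $j$. The tensor $\xi = g \otimes \1 - \1 \otimes c$ satisfies $\langle \xi,\xi \rangle_P = \Osc_P(g,c)$ for every cpu $P$. So
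$$\Var_{S_t}(g) \le \Osc_{S_t}(g,c) \le \beta^2 \sum_{j \ge 1} \sigma_{j,t}^*\gamma_{j,t}^2\sigma_{j,t} \le \beta^2 \mathrm{k}_\Q^2,$$
as claimed. \fin

\section{\bf The endpoint estimate} \label{S2}

We now state the hypotheses of \cite[Section 2]{JMPX} in full, naming their constants, and prove Theorem A i).

\subsection{Algebraic, analytic and CZ conditions}

We are given von Neumann algebras $\NN_\rho$ and $\NN_\pi$, $*$-homomorphisms $\rho_1,\rho_2: \M \to \NN_\rho$ and $\pi_1,\pi_2: \M \to \NN_\pi$, and operator-valued weights $\E_\rho$ and $\E_\pi$ from these algebras to $\rho_1(\M)$ and $\pi_1(\M)$. The map $\rho_1$ is injective and we identify $\M$ with $\rho_1(\M)$. Of an operator-valued weight $\E$ we use only linearity, positivity and the rule $\E(b^*\xi b) = b^*\E(\xi)b$ for $b$ in the target algebra.

If $q \in \NN_\rho$ is a projection and $e = \E_\rho(q)$ is bounded and injective, the average
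$$P_q: \NN_\rho \to \M, \qquad P_q\xi = e^{-\frac12} \E_\rho(q\xi q) e^{-\frac12}$$
is cpu. Indeed, $\sum_{i,k} b_i^* \E_\rho(q\xi_i^*\xi_kq) b_k = \E_\rho |\sum_k \xi_k q b_k|^2 \ge 0$ for $b_k \in \M$. The metric is assumed to come from such projections $q_{j,t}$, and a second family $q_t$ is given:
$$\widehat{R}_{j,t} = P_{q_{j,t}}, \quad R_{j,t} = \widehat{R}_{j,t} \circ \rho_2, \qquad \widehat{M}_t = P_{q_t}, \quad M_t = \widehat{M}_t \circ \rho_2,$$
with $R_{j,t}$ and $M_t$ cpu. The \lq dilated balls\rq\ are elements $a_t, a_{j,t}, A_{j,t}$ of $\NN_\pi$ with $A_{j,t} \ge a_t, a_{j,t}$.

Let $T: \A_\M \to \M$ be linear on a weak-$*$ dense subalgebra $\A_\M$. It is assumed to have a linear amplification $\widehat{T}$, from a subspace of $\NN_\pi$ into $\NN_\rho$, with $\widehat{T} \circ \pi_2 = \rho_2 \circ T$ on $\A_\M$. As in \cite{JMPX}, the domain of $\widehat{T}$ contains the elements to which it is applied in the conditions below. For $f \in \A_\M$ we abbreviate
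$$u_f(a) = \widehat{T}\big(\pi_2(f)a\big).$$
The conditions hold for all $j$ and $t$. In them, $(q,a)$ is either $(q_t,a_t)$ or $(q_{j,t},a_{j,t})$, and $e = \E_\rho(q)$.

\noindent \textbf{Algebraic conditions.}
\begin{itemize}
\item[Al1)] $\E_\rho(q|\xi|^2q) \le \E_\rho|\xi|^2$ for $\xi \in \NN_\rho$.
\item[Al2)] $\widehat{T}(\eta\,\pi_1(b)) = \widehat{T}(\eta)b$ for $\eta$ in the domain and $b \in \B$. Here $\B$ is a von Neumann subalgebra of $\M$ containing all the elements $e$ and $\gamma_{j,t}$.
\end{itemize}

\noindent \textbf{Analytic conditions.}
\begin{itemize}
\item[An1)] There are a von Neumann algebra $\NN_\sigma \supset \NN_\rho$, a difference $\delta: \NN_\rho \to \NN_\sigma$ of two $*$-homomorphisms and cpu maps $\Phi_{j,t}, \Psi_{j,t}: \NN_\sigma \to \M$ such that
$$\Var_{\widehat{R}_{j,t}}(\xi) \le \Phi_{j,t}|\delta\xi|^2 \quad \mbox{and} \quad |\widehat{R}_{j,t}\xi - \widehat{M}_t\xi|^2 \le \Psi_{j,t}|\delta\xi|^2.$$
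\item[An2)] $\pi_1(e) \le \E_\pi|a|^2 \le c_0^2 \, \pi_1(e^{1/2}\gamma_{j,t}^2e^{1/2})$.
\end{itemize}

\noindent \textbf{Calder\'on-Zygmund conditions.} For $f \in \A_\M$ with $\|f\|_\infty \le 1$:
\begin{itemize}
\item[CZ1)] \emph{Boundedness}: $\big\|\E_\rho|\widehat{T}\eta|^2\big\|_\infty \le c_1^2 \big\|\E_\pi|\eta|^2\big\|_\infty$ for $\eta$ in the domain.
\item[CZ2)] \emph{Size}: $P_q|u_f(A_{j,t}-a)|^2 \le c_2^2\gamma_{j,t}^2$.
\item[CZ3)] \emph{Smoothness}: $\Phi_{j,t}|\delta u_f(\1-a_{j,t})|^2 \le c_3^2\gamma_{j,t}^2$ and $\Psi_{j,t}|\delta u_f(\1-A_{j,t})|^2 \le c_3^2\gamma_{j,t}^2$.
\end{itemize}
A map $T$ satisfying Al2 and CZ1--CZ3 is an \emph{algebraic column} CZO.

\subsection{The six-term identity}

\begin{theorem} \label{Endpoint}
Under the conditions above, every $f \in \A_\M$ satisfies
$$\|Tf\|_{\BMO_\Q^c} \le 2(c_0c_1+c_2+c_3)\|f\|_\infty.$$
\end{theorem}

\dem Fix $j$, $t$ and $f$ with $\|f\|_\infty \le 1$, and write $u, \gamma, R, M$ for $u_f, \gamma_{j,t}, \widehat{R}_{j,t}, \widehat{M}_t$. For either pair $(q,a)$ and $\varepsilon>0$, put
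$$b = (e^{\frac12}\gamma^2e^{\frac12}+\varepsilon)^{-\frac12} \in \B \quad \mbox{and} \quad \eta = \pi_2(f)a\,\pi_1(b).$$
By An2 we have $\E_\pi|\eta|^2 \le c_0^2$. So Al1, Al2 and CZ1 give
$$b\,\E_\rho\big(q|u(a)|^2q\big)\,b \le \E_\rho|u(a)b|^2 = \E_\rho|\widehat{T}\eta|^2 \le c_0^2c_1^2.$$
Conjugating by $b^{-1}$ and letting $\varepsilon \to 0$, we obtain
\begin{equation} \label{Local}
P_q|u(a)|^2 \le c_0^2c_1^2\gamma^2.
\end{equation}

Now take $(\theta,v)$ for $P = R$ and let $X = \theta(u(\1))v - vMu(\1)$. Since $u(\1) = \rho_2(Tf)$, formula \eqref{Stine} gives $|X|^2 = \Osc_{R_{j,t}}(Tf,M_tTf)$. By linearity of $u$,
\begin{align*}
X & = \theta(u(a_{j,t}))v - vMu(a_t) \\
& \quad + vRu(A_{j,t}-a_{j,t}) - vMu(A_{j,t}-a_t) \\
& \quad + (\1-vv^*)\theta(u(\1-a_{j,t}))v + v(R-M)u(\1-A_{j,t}).
\end{align*}
By \eqref{Stine} and Kadison-Schwarz, each of the two terms $Y$ on the first line satisfies $|Y|^2 \le P_q|u(a)|^2$ for the corresponding pair $(q,a)$. So $\|Y\gamma^{-1}\| \le c_0c_1$ by \eqref{Local}. In the same way CZ2 gives $\|Y\gamma^{-1}\| \le c_2$ for the two terms on the second line. For those on the third line, $|Y|^2$ is a left-hand side in An1, so CZ3 gives $\|Y\gamma^{-1}\| \le c_3$. Adding up, $\|X\gamma^{-1}\| \le 2(c_0c_1+c_2+c_3)$. \fin

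\begin{remark}
We did not use the lower bound in An2, the ordering $A_{j,t} \ge a_t, a_{j,t}$, or any property of $\delta$, $\Phi_{j,t}$ and $\Psi_{j,t}$ other than An1 and CZ3.
\end{remark}

\section{\bf From BMO to $L_p$} \label{S3}

In this section $\cS$ is an arbitrary Markov semigroup, and no metric is involved until the final deduction of Theorem A ii). By the spectral theorem, the limit
$$\cE(x) = \lim_{s \downarrow 0} \frac1s \langle x, x-S_sx \rangle \in [0,\infty]$$
exists for all $x \in L_2(\M)$. It is finite exactly on the domain of $D^{1/2}$, where it equals $\|D^{1/2}x\|_2^2$. We also use the distribution function $d_g(\lambda) = \tau(\chi_{(\lambda,\infty)}(|g|))$ and its elementary properties \cite{FK}:
$$d_{g+h}(\lambda+\mu) \le d_g(\lambda) + d_h(\mu), \quad d_g(\mu) \le \frac{\|g\|_2^2}{\mu^2}, \quad \|g\|_p^p = \int_0^\infty p\lambda^{p-1}d_g(\lambda) \, d\lambda.$$

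\subsection{A cubic inequality}

\begin{lemma} \label{Cubic}
Let $h \in \M \cap L_2(\M)$ be positive, let $\beta>0$ and assume $\|h\|_{\BMO_\cS} \le \beta$. Then
$$\tau(h^3) \le 5\beta\,\tau(h^2) + 3\,\tau\big(S_t(h)S_t(h^2)\big) \quad \mbox{for all} \quad t>0.$$
\end{lemma}

\dem By homogeneity we may take $\beta=1$. Put $x_t = S_th$, $y_t = S_t(h^2)$ and $V_t = y_t - x_t^2$, so that $0 \le V_t \le \1$ and $V_0=0$. We shall prove that
$$F(t) = \tau(3x_ty_t - 2x_t^3) - \|V_t\|_2^2 - 5\|x_t\|_2^2$$
is nondecreasing. This suffices, since $F(0) = \tau(h^3) - 5\tau(h^2)$ and $F(t) \le 3\tau(x_ty_t)$.

As $L_2$-valued functions, $x_t$ and $y_t$ are continuous for $t \ge 0$ and differentiable for $t>0$, with derivatives $-Dx_t$ and $-Dy_t$. The function $x_t$ is also bounded in $\M$, hence strongly continuous. So $x_t^2$ is continuous and differentiable in the same sense, and obeys the Leibniz rule. As $D$ is self-adjoint,
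\begin{equation} \label{Deriv}
\frac{d}{dt}\|x_t\|_2^2 = -2\cE(x_t), \qquad \frac{d}{dt}\tau(3x_ty_t-2x_t^3) = -6\langle Dx_t, V_t \rangle.
\end{equation}
Next, for $s>0$ the operator $V_{t+s} - S_sV_t = \Var_{S_s}(x_t)$ is positive, and its trace is $\|x_t\|_2^2 - \|x_{t+s}\|_2^2$. Pairing it with $V_t \le \1$ yields
$$\langle V_t, V_{t+s}-V_t \rangle + \langle V_t, V_t - S_sV_t \rangle \le \|x_t\|_2^2 - \|x_{t+s}\|_2^2.$$
Divide by $s$ and let $s \downarrow 0$. We find that $\cE(V_t)$ is finite and
\begin{equation} \label{Energy}
\frac{d}{dt}\|V_t\|_2^2 \le 4\cE(x_t) - 2\cE(V_t).
\end{equation}
By \eqref{Deriv}, \eqref{Energy} and the Cauchy-Schwarz inequality,
$$F'(t) \ge 6\cE(x_t) - 6\sqrt{\cE(x_t)\cE(V_t)} + 2\cE(V_t) \ge 0,$$
because the quadratic form $6r^2-6rs+2s^2$ is positive definite. \fin

\subsection{A John-Nirenberg inequality}

For a projection $h$ one has $\tau(h^3) = \tau(h^2)$, so Lemma \ref{Cubic} says that an element with small BMO norm and small fixed part is far from being a nonzero projection. We apply this to a smoothed spectral projection.

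\begin{proposition} \label{JN}
There is an absolute constant $K \ge 1$ with the following property. If $g \in \M \cap L_2^\circ(\M)$ is self-adjoint, $\beta>0$ and $\|g\|_{\BMO_\cS} \le \beta$, then
$$d_g(\lambda+\mu) \le \frac{K\beta}{\mu} \, d_g(\lambda) \quad \mbox{for} \quad 0 < \mu \le \lambda.$$
\end{proposition}

\dem By scaling we may take $\mu=1$, and only the case $\beta \le 1$ needs proof. Fix a smooth $\psi: \R \to [0,1]$ which equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and let
$$h = \psi(g-\lambda) + \psi(-g-\lambda).$$
The Fourier transform of $\psi'$ is integrable, so Lemma \ref{Lip} gives $\|h\|_{\BMO_\cS} \le \kappa\beta$ with $\kappa$ depending only on $\psi$. Since $\lambda \ge 1$, we also have
$$\chi_{(\lambda+1,\infty)}(|g|) \le h^3 \le h^2 \le h \le \chi_{(\lambda,\infty)}(|g|) \le g^2.$$
In particular $h \in L_2(\M)$ and $S_th \le S_t(g^2) \le \beta^2 + (S_tg)^2$. As $0 \le S_t(h^2) \le \1$, it follows that
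$$\tau\big(S_t(h)S_t(h^2)\big) \le \beta^2\tau(h^2) + \|S_tg\|_2^2,$$
and the last term tends to $0$ as $t \to \infty$. Lemma \ref{Cubic} now gives
$$d_g(\lambda+1) \le \tau(h^3) \le (5\kappa\beta+3\beta^2)\tau(h^2) \le (5\kappa+3)\beta\,d_g(\lambda).$$
So we may take $K = 5\kappa+3$. \fin

\subsection{The good-$\lambda$ argument} \

\noindent \textbf{Proof of Theorem B.} We first note that every $f \in \M \cap L_2(\M)$ is an $L_2$-limit of elements $k \in \A$ with $\|k\|_\infty \le \|f\|_\infty$. Indeed, by Kaplansky's theorem the unit ball of $\A$ is strong-$*$ dense in that of $\M$ \cite{Ta}. So we may choose a contraction $z \in \A$ with $\|f-fz\|_2$ small, then $k' \in \A$ with $\|k'\|_\infty \le \|f\|_\infty$ and $\|(f-k')z\|_2$ small, and take $k = k'z$. In particular $T$ extends to a contraction on $L_2(\M)$.

Let $Uf$ denote either the real or the imaginary part of $JTf$. Then $U$ is an additive contraction from $L_2(\M)$ to the self-adjoint part of $L_2^\circ(\M)$. For $k \in \A$ we have $Uk \in \M$, and $\|Uk\|_{\BMO_\cS} \le \|k\|_\infty$ by \eqref{Fixed}.

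Fix $f \in L_2(\M) \cap L_p(\M)$, and put $g = Uf$ and $\varepsilon = 1/(60Kp)$. Given $\lambda>0$, let $\mu = \lambda/p$ and take any $k \in \A$ with $\|k\|_\infty \le \varepsilon\lambda$. Write $g = g_0+g_1$ with $g_1 = Uk$. Proposition \ref{JN} applies to $g_1$ with $\beta = \varepsilon\lambda$, so that
$$d_g(\lambda+2\mu) \le d_{g_1}(\lambda+\mu) + d_{g_0}(\mu) \le \tfrac1{60}d_{g_1}(\lambda) + d_{g_0}(\mu) \le \tfrac1{60}d_g(\lambda-\mu) + 2d_{g_0}(\mu).$$
Moreover $d_{g_0}(\mu) \le \mu^{-2}\|f-k\|_2^2$. Letting $k$ tend to $f\chi_{[0,\varepsilon\lambda]}(|f|)$ in $L_2(\M)$, we get
$$d_g\big((1+\tfrac2p)\lambda\big) \le \frac1{60} \, d_g\big((1-\tfrac1p)\lambda\big) + \frac{2p^2}{\lambda^2} \, \tau\big(|f|^2\chi_{(\varepsilon\lambda,\infty)}(|f|)\big).$$
The integral $I_N = \int_0^N p\lambda^{p-1}d_g(\lambda) \, d\lambda$ is finite, since $g \in L_2(\M)$ and $p>2$. Integrate the last inequality against $p\lambda^{p-1}d\lambda$ over $(0,N)$. Using $(1+\frac2p)^{-p} \ge e^{-2} \ge \frac2{15}$ and $(1-\frac1p)^{-p} \le 4$, we obtain
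$$\frac2{15}I_N \le \frac1{15}I_N + \frac{2p^3\varepsilon^{2-p}}{p-2}\|f\|_p^p.$$
Since $30p^2\varepsilon^2 \le 1$, letting $N \to \infty$ gives $\|g\|_p^p \le \frac{p}{p-2}(60Kp)^p\|f\|_p^p$. Adding the real and imaginary parts proves the theorem with $C = 120K$. \fin

\noindent \textbf{Proof of Theorem A.} Assertion i) is Theorem \ref{Endpoint}. In ii), the algebra $\A_\M$ is self-adjoint because $T^\dag$ is defined on it, and $L_2$-boundedness means that $\A = \A_\M \cap L_2(\M)$ is dense in $L_2(\M)$ and $\|Tf\|_2 \lesssim \|f\|_2$ on $\A$. As $\A$ is an ideal of $\A_\M$, its weak-$*$ closure is $z\M$ for a central projection $z$, and density in $L_2(\M)$ forces $z = \1$.

Theorem \ref{Endpoint} and Lemma \ref{Embed}, applied to $T$ and $T^\dag$, give $\|Tf\|_{\BMO_\cS} \lesssim \mathrm{k}_\Q\|f\|_\infty$. So Theorem B applies to a multiple of $T$, and $JT$ extends to a bounded map $L_p(\M) \to L_p^\circ(\M)$ for $2<p<\infty$. If $T^*$ satisfies the assumptions, the case $1<p<2$ follows by duality from $TJ = (JT^*)^*$. \fin

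\begin{remark}
No constant above depends on $\M$. If the hypotheses hold uniformly for the amplifications to $M_m(\M)$, then so do the conclusions. This gives the completely bounded form of the theorem in \cite[Remark 2.3]{JMPX}.
\end{remark}

\begin{remark}
We have not reproved the identification of the complex interpolation spaces between $\BMO_\cS$ and $L_p^\circ(\M)$ in \cite{JM}. The argument above shows that Calder\'on-Zygmund extrapolation does not need it.
\end{remark}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{BCLS} D. Bakry, T. Coulhon, M. Ledoux and L. Saloff-Coste, Sobolev inequalities in disguise. Indiana Univ. Math. J. \textbf{44} (1995), 1033-1074.

\bibitem{BR} O. Bratteli and D.W. Robinson, Operator Algebras and Quantum Statistical Mechanics 1. Second edition. Springer, 1987.

\bibitem{BG} D.L. Burkholder and R.F. Gundy, Extrapolation and interpolation of quasi-linear operators on martingales. Acta Math. \textbf{124} (1970), 249-304.

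\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators. Pacific J. Math. \textbf{123} (1986), 269-300.

\bibitem{FS} C. Fefferman and E.M. Stein, $H^p$ spaces of several variables. Acta Math. \textbf{129} (1972), 137-193.

\bibitem{GJXZ} L. Gao, M. Junge, Z. Xu and H. Zhang, Noncommutative $L_p$-Poincar\'e inequalities. arXiv:2610.25277.

\bibitem{HMW} G. Hong, C. Ma and Y. Wang, John-Nirenberg inequalities for noncommutative column BMO and Lipschitz martingales. arXiv:2201.10219.

\bibitem{HM} G. Hong and T. Mei, John-Nirenberg inequality and atomic decomposition for noncommutative martingales. arXiv:1112.3187.

\bibitem{JOW} Y. Jiao, A. Os\c{e}kowski and L. Wu, Noncommutative good-$\lambda$ inequalities. arXiv:1805.07057.

\bibitem{JM} M. Junge and T. Mei, BMO spaces associated with semigroups of operators. Math. Ann. \textbf{352} (2012), 691-743.

\bibitem{JMPX} M. Junge, T. Mei, J. Parcet and R. Xia, Algebraic Calder\'on-Zygmund theory. Adv. Math. \textbf{376} (2021), 107443. Numbering as in arXiv:1907.07375.

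\bibitem{JMu} M. Junge and M. Musat, A noncommutative version of the John-Nirenberg theorem. arXiv:math/0410121.

\bibitem{JX} M. Junge and Q. Xu, Noncommutative maximal ergodic theorems. J. Amer. Math. Soc. \textbf{20} (2007), 385-439.

\bibitem{Me} T. Mei, An interpretation of the BMO boundedness of H\"ormander-Mikhlin multipliers. arXiv:2611.08192.

\bibitem{Mu} M. Musat, Interpolation between non-commutative BMO and non-commutative $L_p$-spaces. J. Funct. Anal. \textbf{202} (2003), 195-225.

\bibitem{SZ} L. Slavin and P. Zatitskii, Dimension-free estimates for semigroup BMO and $A_p$. arXiv:1908.02602.

\bibitem{St} W.F. Stinespring, Positive functions on $C^*$-algebras. Proc. Amer. Math. Soc. \textbf{6} (1955), 211-216.

\bibitem{Ta} M. Takesaki, Theory of Operator Algebras I. Springer, 1979.

\bibitem{To} X. Tolsa, BMO, $H^1$, and Calder\'on-Zygmund operators for non doubling measures. Math. Ann. \textbf{319} (2001), 89-149.

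\end{thebibliography}

\end{document}
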